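\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newcommand{\nj}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Rn}{{\mathbb R}^n}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\T}{\top}
\newcommand{\va}{{\bm a}}
\newcommand{\vv}{{\bm v}}
\newcommand{\vw}{{\bm w}}
\newcommand{\vx}{{\bm x}}
\newcommand{\vz}{{\bm z}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The landscape of smoothed amplitude flow]{A short proof that smoothed amplitude flow has no spurious local minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

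\begin{abstract}
Phase retrieval asks for a signal $\vx\in\Rn$ given the magnitudes $y_i=\abs{\nj{\va_i,\vx}}$, $i=1,\ldots,m$. Cai, Huang, Li and Wang proved that for $m\ge Cn$ Gaussian measurements, with high probability, their smoothed amplitude flow loss has a direction of negative curvature at every critical point other than $\pm\vx$. We give a short proof of this theorem. One Gaussian integration by parts and two sign arguments settle the landscape of the expected loss. One concentration estimate, uniform over all of $\Rn$, carries it to the empirical loss. The proof needs no region-by-region analysis and no numerical estimates. It also extends the range of the smoothing parameter from $0<\beta\le1/2$ to $0<\beta\le1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
In real phase retrieval one observes
\[
y_i=\abs{\nj{\va_i,\vx}},\qquad i=1,\ldots,m,
\]
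for known vectors $\va_i\in\Rn$, and wishes to find $\vx\in\Rn$ up to sign. A common method is gradient descent on the intensity loss $\sum_i(\abs{\nj{\va_i,\vz}}^2-y_i^2)^2$ or on the amplitude loss $\sum_i(\abs{\nj{\va_i,\vz}}-y_i)^2$. Neither loss is convex, and the first guarantees for such methods required a spectral initialization \cite{WF,TAF}. Careful initialization becomes unnecessary if the loss has a \emph{benign landscape}, meaning that every critical point is a global minimizer or has a direction of negative curvature.

\subsection{Motivation and Related Work}
For Gaussian measurements, Sun, Qu and Wright \cite{SQW} showed that the intensity loss is benign when $m\ge Cn\log^3n$, and $m\ge Cn\log n$ was later found to suffice \cite{CHLWlog}. The optimal order $m\ge Cn$ has been reached for several modified losses \cite{LCW,CHLW,CHLW1,CHLW2}. One of them is the \emph{smoothed amplitude flow} (SAF) loss of Cai, Huang, Li and Wang \cite{CHLW},
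\begin{equation}\label{eq:F}
F(\vz)=\frac1{2m}\sum_{i=1}^m y_i^2\Bigl(\gamma\Bigl(\frac{\abs{\va_i^\T\vz}}{y_i}\Bigr)-1\Bigr)^2,
\quad
\gamma(t)=\begin{cases}\abs t,&\abs t>\beta,\\ \frac{t^2}{2\beta}+\frac\beta2,&\abs t\le\beta.\end{cases}
\end{equation}

The proof in \cite{CHLW} covers $\Rn$ by five regions, each with its own estimate in expectation and its own concentration step. It rests on explicit evaluation of Gaussian integrals. The central estimate comes down to the comparison $\frac4\pi(\frac{35}{27}-\ln3)<0.26<0.27<\frac4\pi-1$, and this is where the hypothesis $\beta\le1/2$ of \cite{CHLW} is used. The Hessian is discontinuous, and is smoothed in two different ways for two of the regions.

We know of no other proof for \eqref{eq:F}. The papers \cite{CHLW1,CHLW2} concern different losses. McRae's deterministic arguments treat the intensity loss \cite{McRae1} and an overparametrized amplitude loss \cite{McRae2}.

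\subsection{Our contributions}
The function $F$ is $C^1$ but in general not $C^2$. As in \cite{CHLW}, curvature is measured by the one-sided derivative $D_\vv^2F=D_\vv(D_\vv F)$, where $D_\vv f(\vz)=\lim_{\theta\downarrow0}(f(\vz+\theta\vv)-f(\vz))/\theta$. A critical point with $D_\vv^2F<0$ for some $\vv$ is called a saddle point; see also Remark \ref{rem:saddle}. We prove the following statement, which contains \cite[Theorem 1.1]{CHLW}.

\begin{theorem}\label{thm:main}
Fix $0<\beta\le1$. There are constants $C,\delta,\kappa>0$, depending only on $\beta$, with the following property. Let $\vx\in\Rn$ be nonzero, let $m\ge Cn$, and let $\va_1,\ldots,\va_m\sim N(0,I_n)$ be independent. With probability at least $1-2e^{-\delta m}$, every $\vz\in\Rn$ satisfies
\begin{equation}\label{eq:main}
\norm{\nabla F(\vz)}\ge\kappa\min_{\pm}\norm{\vz\pm\vx}
\qquad\text{or}\qquad
D_\vx^2F(\vz)\le-\kappa\norm{\vx}^2.
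\end{equation}
In particular, the only local minimizers of $F$ are the global minimizers $\pm\vx$, and every other critical point is a saddle point with negative curvature along $\vx$.
\end{theorem}

\begin{remark}
The range of $\beta$ cannot be enlarged. If $\beta>1$, then $\gamma(1)>1$ and $\gamma'(1)>0$, so $\vx$ is not even a critical point.
\end{remark}

Two observations make the proof short. First, expectations need only be examined where the expected gradient vanishes. There Stein's identity supplies two exact equations, and the negative curvature follows from them by sign considerations alone. Second, the Hessian is a mixture of sample covariance matrices restricted to wedges. It therefore concentrates uniformly on all of $\Rn$, despite its jumps. Integrating from $\vx$ makes the error in the gradient proportional to $\norm{\vz-\vx}$, so no separate probabilistic argument is needed near $\vx$ or at infinity.

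The tools are classical. The use of Stein's identity \cite{Stein} in single-index models goes back to Brillinger \cite{Brillinger}, and our curvature bound is an instance of Chebyshev's association inequality. Passing from the expected to the empirical landscape is a standard plan, developed for smooth losses by Mei, Bai and Montanari \cite{MBM}; for nonsmooth losses it can fail \cite{WDJ}. Our concentration lemma uses the symmetrization and counting method of Vapnik and Chervonenkis \cite{VC}, whose theory Tan and Vershynin \cite{TV} applied to wedges in phase retrieval. A closely related estimate is known as the weight distribution condition \cite{HV,DRZ}. We quote only Stein's identity and three textbook facts listed in the appendix, and use no result of \cite{CHLW}.

\subsection{Organization}
Section \ref{sec:geometry} divides the proof into three steps and carries out the first. Section \ref{sec:proof} treats the expected loss and proves Theorem \ref{thm:main}. The appendix contains the proof of the concentration lemma.

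\section{Geometric Properties of the SAF Loss}\label{sec:geometry}

Scaling $\vx$ and $\vz$ by $\lambda>0$ multiplies $F$ by $\lambda^2$, so we assume $\norm\vx=1$ from now on. We also discard the null event on which some $V_i:=\va_i^\T\vx$ vanishes. The plan is as follows.
\begin{description}
\item[Step 1] Control the gradient and the curvature by one matrix $H(\vz)$.
\item[Step 2] Show that $H(\vz)$ is close to its mean, for all $\vz$ at once.
\item[Step 3] Prove the alternative \eqref{eq:main} in expectation.
\end{description}

\subsection{Step 1}
Put $h=\frac12(\gamma-1)^2$ and $T_i=\va_i^\T\vz/V_i$. Then
\[
F(\vz)=\frac1m\sum_{i=1}^mV_i^2h(T_i),\qquad
\nabla F(\vz)=\frac1m\sum_{i=1}^mV_i\,h'(T_i)\,\va_i .
\]
Write $h'(t)=t-\psi(t)$. Let $\phi=\psi'$, with the convention $\phi(\pm\beta)=0$, and let $\chi(t)=\psi(t)-t\phi(t)$. Explicitly:
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|ccc}
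&\psi(t)&\phi(t)&\chi(t)\\ \hline
\abs t<\beta\;&\;\bigl(\frac12+\frac1\beta\bigr)t-\frac{t^3}{2\beta^2}\;&\;\frac12+\frac1\beta-\frac{3t^2}{2\beta^2}\;&\;t^3/\beta^2\\
\abs t\ge\beta\;&\sgn t&0&\sgn t
\end{array}
\]
All three functions are bounded, and $\psi$ is Lipschitz. Since $\phi(\beta^-)=\frac1\beta-1\ge0$, the table shows the following.
\begin{itemize}
\item[(P1)] $\chi$ is odd, and positive on $(0,\infty)$.
\item[(P2)] $\phi$ is even. It is positive and strictly decreasing on $[0,\beta)$, and zero on $[\beta,\infty)$.
\item[(P3)] $\phi$ is lower semicontinuous. It is continuous at $1$, with $\phi(1)=0$.
\end{itemize}

The role of the Hessian is played by
\[
H(\vz)=\frac1m\sum_{i=1}^m\bigl(1-\phi(T_i)\bigr)\va_i\va_i^\T .
\]
Since $h'(1)=0$, we have $h'(t)=(t-1)\int_0^1\bigl[1-\phi(1+\theta(t-1))\bigr]\,d\theta$. Applying this with $t=T_i$ gives
\begin{equation}\label{eq:grad}
\nabla F(\vz)=\int_0^1H\bigl(\vx+\theta(\vz-\vx)\bigr)(\vz-\vx)\,d\theta .
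\end{equation}
Next, replacing $\vz$ by $\vz+\theta\vx$ adds $\theta$ to each $T_i$. The right derivative $\psi'_+$ equals $\phi$ except at $-\beta$, where it is $\frac1\beta-1\ge0=\phi(-\beta)$. Hence
\begin{equation}\label{eq:curv}
D_\vx^2F(\vz)=\frac1m\sum_{i=1}^mV_i^2\bigl(1-\psi_+'(T_i)\bigr)\le\vx^\T H(\vz)\vx .
\end{equation}

\subsection{Step 2}
Let $\bar H(\vz)=\E H(\vz)$. For matrices, $\norm\cdot$ denotes the operator norm. The next lemma, proved in the appendix, is the only concentration estimate we need.

\begin{lemma}\label{lem:conc}
For $0<\varepsilon\le1$ there are $C,\delta>0$, depending only on $\varepsilon$ and $\beta$, such that if $m\ge Cn$, then with probability at least $1-2e^{-\delta m}$,
\[
\norm{H(\vz)-\bar H(\vz)}\le\varepsilon\qquad\text{for all }\vz\in\Rn .
\]
\end{lemma}

\subsection{Step 3}
Let $G(\vz)=\E\nabla F(\vz)$ and $q(\vz)=\vx^\T\bar H(\vz)\vx$. In the next section we prove the following version of \eqref{eq:main}.

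\begin{prop}\label{prop:pop}
There is $\kappa\in(0,1]$, depending only on $\beta$, such that every $\vz$ with $\nj{\vz,\vx}\ge0$ satisfies
\[
\norm{G(\vz)}\ge2\kappa\norm{\vz-\vx}\qquad\text{or}\qquad q(\vz)\le-2\kappa .
\]
\end{prop}

\section{Proof of the main result}\label{sec:proof}

\subsection{Notation}
For $\nj{\vz,\vx}\ge0$ write $\vz=s\vx+r\vw$, where $s,r\ge0$ and $\vw\perp\vx$ is a unit vector. (If $n=1$, then $r=0$ and the terms involving $\vw$ are absent.) Let $\va\sim N(0,I_n)$. Then $V=\va^\T\vx$ and $W=\va^\T\vw$ are independent standard Gaussians. With $T=T(\vz)=\va^\T\vz/V=s+rW/V$, we have
\begin{gather*}
G(\vz)=\E[Vh'(T)\va]=\vz-\E[V\psi(T)\va],\\
\bar H(\vz)=I_n-\E[\phi(T)\va\va^\T],\qquad q(\vz)=1-\E[V^2\phi(T)].
\end{gather*}

\subsection{Negative Directional Curvature}
We use Stein's identity \cite[Lemma 2]{Stein}: if $g:\Rn\to\R$ is Lipschitz, then $\E[g(\va)\va]=\E\nabla g(\va)$.

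\begin{lemma}\label{lem:crit}
If $\nj{\vz,\vx}\ge0$, $G(\vz)=0$ and $\vz\ne\vx$, then $q(\vz)<0$.
\end{lemma}

\begin{proof}
If $r=0$, then $T=s$ and $G(\vz)=h'(s)\vx=(\gamma(s)-1)\gamma'(s)\vx$. This vanishes only for $s\in\{0,1\}$. So $\vz=0$, and $q(0)=\frac12-\frac1\beta<0$.

Now let $r>0$. The function $g(\va)=V\psi(T)$, extended by $0$ to $\{V=0\}$, is continuous. Outside three hyperplanes it has the bounded gradient $\phi(T)\vz+\chi(T)\vx$, so it is Lipschitz. By Stein's identity,
\[
0=G(\vz)=\bigl(1-\E\phi(T)\bigr)\vz-\bigl(\E\chi(T)\bigr)\vx .
\]
Since $\vz$ and $\vx$ are linearly independent,
\begin{equation}\label{eq:two}
\E\chi(T)=0\qquad\text{and}\qquad\E\phi(T)=1 .
\end{equation}

The first equation forces $s=0$. Indeed, $T$ has the Cauchy density $p(t)=\frac r\pi\bigl(r^2+(t-s)^2\bigr)^{-1}$. If $s>0$, then $p(t)>p(-t)$ for all $t>0$, and (P1) gives
\[
\E\chi(T)=\int_0^\infty\chi(t)\bigl(p(t)-p(-t)\bigr)\,dt>0 .
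\]

Thus $T=rW/V$. By independence, $\E[(1-V^2)\phi(rW)]=0$. Together with the second equation in \eqref{eq:two}, this yields
\[
q(\vz)=\E\bigl[(1-V^2)\phi(T)\bigr]=\E\Bigl[(1-V^2)\bigl(\phi(rW/V)-\phi(rW)\bigr)\Bigr].
\]
By (P2), the difference $\phi(rW/V)-\phi(rW)$ is nonpositive if $\abs V<1$ and nonnegative if $\abs V>1$. In both cases it is nonzero when $0<\abs{rW}<\beta$. Hence $q(\vz)<0$.
\end{proof}

\subsection{Non-Vanishing Gradient}
Compactness turns Lemma \ref{lem:crit} into a uniform statement.

\begin{proof}[Proof of Proposition \ref{prop:pop}]
The component of $\va$ orthogonal to $\vx$ and $\vw$ is centered and independent of $(V,W)$, so
\[
G(\vz)=\E[V^2h'(T)]\,\vx+\E[VWh'(T)]\,\vw .
\]
Thus $\norm{G(\vz)}$, $q(\vz)$ and $\norm{\vz-\vx}$ are functions of $(s,r)$ that do not depend on $n$ or $\vx$. We may therefore take $n=2$ and $\vx=(1,0)$.

If no $\kappa$ works, there are points $\vz_k$ with $\nj{\vz_k,\vx}\ge0$ and
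\begin{equation}\label{eq:seq}
\norm{G(\vz_k)}<\tfrac1k\norm{\vz_k-\vx},\qquad q(\vz_k)>-\tfrac1k .
\end{equation}
Since $\psi$ is bounded, so is $G(\vz)-\vz$. Hence the sequence $(\vz_k)$ is bounded, and along a subsequence $\vz_k\to\vz_*$. As $G$ is continuous, $G(\vz_*)=0$. By (P3) and Fatou's lemma, $q(\vz_*)\ge\limsup q(\vz_k)\ge0$. Lemma \ref{lem:crit} now gives $\vz_*=\vx$.

As $\vz\to\vx$ we have $T(\vz)\to1$ almost surely, so $\bar H(\vz)\to I_2$ by (P3) and dominated convergence. Taking expectations in \eqref{eq:grad}, we obtain $G(\vz_k)=\vz_k-\vx+o(\norm{\vz_k-\vx})$ along the subsequence. This contradicts \eqref{eq:seq}.
\end{proof}

\subsection{Putting the Steps Together}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\kappa$ from Proposition \ref{prop:pop}, and work on the event of Lemma \ref{lem:conc} with $\varepsilon=\kappa$. By \eqref{eq:grad}, its expectation, and \eqref{eq:curv},
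\[
\norm{\nabla F(\vz)-G(\vz)}\le\kappa\norm{\vz-\vx},\qquad D_\vx^2F(\vz)\le q(\vz)+\kappa
\]
for all $\vz\in\Rn$. So Proposition \ref{prop:pop} gives \eqref{eq:main} when $\nj{\vz,\vx}\ge0$. Otherwise apply the proposition to $-\vz$, and use that $\norm{\nabla F}$ and $q$ are even.

Finally, $F\ge0=F(\pm\vx)$, so $\pm\vx$ are global minimizers. At any other critical point $\vz$, \eqref{eq:main} gives $D_\vx^2F(\vz)\le-\kappa$. Then $F(\vz+\theta\vx)\le F(\vz)-\kappa\theta^2/2+o(\theta^2)$ as $\theta\downarrow0$, so $\vz$ is not a local minimizer.
\end{proof}

\begin{remark}\label{rem:saddle}
As usual, saddle points are allowed to be local maximizers. This is necessary, because the origin is one. Almost surely it is the only one: the $\va_i$ span $\Rn$, so by (P1) a critical point $\vz\ne0$ satisfies
\[
D_\vz^2F(\vz)=\vz^\T H(\vz)\vz-\nj{\nabla F(\vz),\vz}=\frac1m\sum_{i=1}^mV_i^2\,T_i\,\chi(T_i)>0 .
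\]
\end{remark}

\section{Appendix}

We use three textbook facts.
\begin{itemize}
\item[(F1)] There is a set $\mathcal N$ of at most $9^n$ unit vectors such that $\norm B\le2\max_{\vv\in\mathcal N}\abs{\vv^\T B\vv}$ for every symmetric $n\times n$ matrix $B$ \cite[Lemmas 5.2 and 5.4]{Vershynin}.
\item[(F2)] Any $k\ge n$ affine hyperplanes cut $\Rn$ into at most $\sum_{j\le n}\binom kj\le(ek/n)^n$ open cells \cite[Section 6.1]{Matousek}.
\item[(F3)] Let $\xi_i$ be independent uniform signs, independent of the $\va_i$. For $\theta>0$ and any class of integrable functions $f$, symmetrization \cite[Lemma 2.3.1]{VW} gives
\[
\E\exp\Bigl(\theta\sup_f\Bigl|\sum_i\bigl(f(\va_i)-\E f(\va_i)\bigr)\Bigr|\Bigr)
\le\E\exp\Bigl(2\theta\sup_f\Bigl|\sum_i\xi_if(\va_i)\Bigr|\Bigr).
\]
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem:conc}]
Define
\[
S(\vz)=\{i:\abs{\va_i^\T\vz}<\abs{V_i}\},\qquad M(\vz)=\frac1m\sum_{i\in S(\vz)}\va_i\va_i^\T .
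\]
Since $\phi(t)=(\frac1\beta-1)\1_{\{\abs t<\beta\}}+\frac3{\beta^2}\int_0^\beta\1_{\{\abs t<\lambda\}}\lambda\,d\lambda$, we have
\[
H(\vz)=M(0)-\Bigl(\frac1\beta-1\Bigr)M(\vz/\beta)-\frac3{\beta^2}\int_0^\beta M(\vz/\lambda)\,\lambda\,d\lambda .
\]
So it suffices to show that $\sup_\vz\norm{M(\vz)-\E M(\vz)}\le\eta$, where $\eta=\varepsilon/(\frac32+\frac1\beta)$.\footnote{The suprema in this proof can be restricted to $\mathbb Q^n$, so they are measurable. Indeed, along rational points $\vz_k=(1+\frac1k)\vz+o(\frac1k)$, the indicator of $\{\va:\abs{\va^\T\vz_k}<\abs{\va^\T\vx}\}$ converges pointwise to the one for $\vz$.}

For a fixed sample, $S(\vz)$ takes at most $L=(2em/n)^n$ values. Indeed, multiplying $\vz$ by a number slightly larger than $1$ preserves $S(\vz)$ and moves $\vz$ off the $2m$ hyperplanes $\va_i^\T\vz=\pm V_i$. The set $S(\vz)$ is constant on each cell they cut out, so (F2) applies.

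Fix a unit vector $\vv$. Put $X_i=(\va_i^\T\vv)^2$ and $Z=m\sup_\vz\abs{\vv^\T(M(\vz)-\E M(\vz))\vv}$. Apply (F3), bound the maximum by a sum over the values of $S(\vz)$, use $e^{\abs u}\le e^u+e^{-u}$, and average over the signs $\xi_i$. This gives
\[
\E e^{\theta Z}\le\E\max_\vz\exp\Bigl(2\theta\Bigl|\sum_{i\in S(\vz)}\xi_iX_i\Bigr|\Bigr)\le2L\,\E\prod_{i=1}^m\cosh(2\theta X_i).
\]
The $X_i$ are independent squares of standard Gaussians, and for $0<\theta\le\frac18$,
\[
\E\cosh(2\theta X_i)=\frac{\sqrt{1+4\theta}+\sqrt{1-4\theta}}{2\sqrt{1-16\theta^2}}\le\frac1{\sqrt{1-16\theta^2}}\le e^{16\theta^2}.
\]
Markov's inequality with $\theta=\eta/64$ yields $\mathbb P(Z>\eta m/2)\le2Le^{-\eta^2m/256}$. By (F1) and a union bound,
\[
\mathbb P\Bigl(\sup_\vz\norm{M(\vz)-\E M(\vz)}>\eta\Bigr)\le2\Bigl(\frac{18em}n\Bigr)^ne^{-\eta^2m/256}.
\]
This is at most $2e^{-\eta^2m/512}$ once $m/n$ exceeds a constant depending only on $\eta$.
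\end{proof}

\end{document}
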